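\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\huge\bf The Number of Facets of a}

\medskip
\centerline{\huge\bf Multiple Translative Tile}

\vspace{1cm}
\centerline{\begin{minipage}{12.5cm}
{\bf Abstract.} In 1897, Minkowski showed that a convex lattice tile of $\E^n$ has at most $2(2^n-1)$ facets. Multiple tiles can have arbitrarily many facets, and they have been classified only in dimensions two and three, for small multiplicities. This paper determines the order of the largest possible number of facets in every dimension. A $k$-fold translative tile of $\E^n$ has at most $C_nk^{(n-1)/(n+1)}$ facets, whatever the set of translations, and the exponent is best possible. It is also proved that, in every dimension, a zonotope which forms a two-, three- or four-fold translative tiling is a parallelohedron.
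\end{minipage}}

\vspace{1cm}
\noindent{\Large\bf 1. Introduction}

\bigskip\noindent
The convex bodies which tile space by a lattice, the {\it parallelohedra}, were listed in dimensions two and three by Fedorov \cite{fedo} in 1885. For general $n$, Minkowski \cite{mink} proved in 1897 that {\it a parallelohedron in $\E^n$ is a centrally symmetric polytope with centrally symmetric facets, and it has at most $2(2^n-1)$ facets.} Venkov \cite{venk} and McMullen \cite{mcmu} later characterized these polytopes, and showed that arbitrary sets of translations produce no further convex tiles.

Let $K$ be a convex body, $X$ a discrete multiset in $\E^n$, and $k$ a positive integer. The family $K+X$ is a {\it $k$-fold translative tiling} if almost every point lies in exactly $k$ of its members. Then $K$ is a {\it $k$-fold translative tile}, and it is a {\it $k$-fold lattice tile} if $X$ is a lattice. The least multiplicities that $K$ admits in these two senses are denoted by $\tau(K)$ and $\tau^*(K)$.

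The subject goes back to Furtw\"angler \cite{furt}. Criteria for multiple lattice tilings were given by Bolle \cite{boll} in the plane and by Lev and Liu \cite{leli} in general. In 2012, Gravin, Robins and Shiryaev \cite{grs} proved that {\it Minkowski's symmetry conditions hold for every multiple translative tile, and every rational polytope satisfying them is a multiple lattice tile.} So the number of facets cannot be bounded independently of $k$.

General sets of translations are harder to handle than lattices. Building on work of Kolountzakis \cite{kolo}, Liu \cite{liu} and Yang \cite{yang} showed that {\it a multiple translative tile in the plane is a multiple lattice tile}, possibly with a different multiplicity. In $\E^3$, Gravin, Kolountzakis, Robins and Shiryaev \cite{gkrs} described the possible sets $X$ for most tiles. They also found tilings in which $X$ is not a finite union of translated lattices.

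The relation between the multiplicity and the shape of the tile was taken up by Yang and Zong \cite{yz1,yz2,yz3} (see also the survey \cite{zong}). They proved that {\it a $2m$-gon $P$ satisfies $\tau(P)\ge m-2$, and $\tau(P)\ge5$ if $m\ge4$}, and they found all five-fold translative tiles of the plane. Han, Sriamorn, Yang and Zong \cite{han1,han2,han3} then showed that {\it every translative tile of multiplicity at most four in $\E^3$ is a parallelohedron}, and they classified the five-fold ones. An earlier announcement on two-fold tiles has a gap, as recorded in \cite{han1}.

These works lead to two questions in arbitrary dimension. How many facets can a $k$-fold tile have? Counting the translates that meet a given one yields only the linear bound $3^nk$. Are there tiles with $1<\tau(P)<5$? For multiplicities two and three this was asked in \cite{yz1}.

\medskip
This paper answers the first question up to a constant factor, and the second for {\it zonotopes}, the Minkowski sums of finitely many segments.

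\medskip\noindent
{\bf Theorem 1.} {\it For every $n\ge2$ there are positive constants $c_n$ and $C_n$ with the following properties. Every $k$-fold translative tile in $\E^n$ has at most
$$C_n\,k^{\frac{n-1}{n+1}}$$
facets. On the other hand, for every $k$ there is a zonotope $Z$ in $\E^n$ with $\tau(Z)\le\tau^*(Z)\le k$ which has at least $c_nk^{(n-1)/(n+1)}$ facets.}

\medskip\noindent
{\bf Theorem 2.} {\it Let $n\ge 2$. A zonotope which forms a two-, three- or four-fold translative tiling of $\E^n$ is a parallelohedron.}

\medskip\noindent
{\bf Remark 1.} The exponent in Theorem 1 is that of Andrews' theorem \cite{andr}: {\it an $n$-dimensional lattice polytope of volume $V$ has $O(V^{(n-1)/(n+1)})$ vertices.} In a lattice tiling $P+\Lambda$ with $P=-P$, each facet has a point of $\frac12\Lambda$ in its relative interior, so Andrews' theorem can be applied. For a general $X$ there is no lattice at hand. We use the support of the Fourier transform of $X$ in place of the dual lattice, and we count the facets by an induction based on Macbeath regions. These regions were applied to lattice polytopes by B\'ar\'any and Larman \cite{bl98}.

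\medskip\noindent
{\bf Remark 2.} Every multiple translative tile in $\E^3$ is a zonotope, so Theorem 2 contains the corresponding results of \cite{han1,han2}. It fails for five-fold tilings, as the product of a cube and a five-fold octagon shows. For $n\ge4$ there are tiles which are not zonotopes, and for these the second question remains open.

\vspace{0.8cm}
\noindent{\Large\bf 2. Preparation}

\bigskip\noindent
We write $a\ll b$, or $b\gg a$, if $a\le Cb$ with a constant $C$ that depends only on $n$. The $j$-dimensional volume is denoted by $\vol_j$, with $\vol=\vol_n$, and $\vol_0$ of a point is $1$. We put
$$\theta_j=\frac{j-1}{j+1},\qquad j\ge1.$$
Let $P$ be a centrally symmetric polytope with centrally symmetric facets. The {\it belt} of an $(n-2)$-dimensional face $G$ of $P$ is the set of facets parallel to $G$.

\medskip\noindent
{\bf Lemma 1 (Gravin, Robins and Shiryaev \cite{grs}).} {\it A $k$-fold translative tile is a centrally symmetric polytope with centrally symmetric facets. Conversely, if such a polytope $P$ has integer vertices, then $P+\mathbb Z^n$ is a multiple tiling, necessarily of multiplicity $\vol(P)$.}

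\medskip\noindent
{\bf Lemma 2 (Venkov \cite{venk}, McMullen \cite{mcmu}).} {\it A centrally symmetric polytope with centrally symmetric facets is a parallelohedron if and only if each of its belts has four or six facets.}

\medskip
For a point $y$ of a convex body $K$, write
$$M_K(y)=(K-y)\cap(y-K).$$
This convex set is symmetric about the origin $o$, and $y+M_K(y)$ is the {\it Macbeath region} of $y$ (see \cite{macb}). The next two lemmas are known. Their proofs are short, and we include them.

\medskip\noindent
{\bf Lemma 3 (cf. Ewald, Larman and Rogers \cite{elr}).} {\it Let $y,y'\in K$ and $M=M_K$.

\noindent{\bf 1.} If $0\le t\le1$, then $(1-t)M(y)\subseteq M((1-t)y+ty')$.

\noindent{\bf 2.} If $w\in y+\frac15M(y)$, then $\frac45M(y)\subseteq M(w)\subseteq\frac65M(y)$.

\noindent{\bf 3.} If $y+\frac15M(y)$ meets $y'+\frac15M(y')$, then $y'+3M(y')\subseteq y+5M(y)$.}

\medskip\noindent
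{\bf Proof.} Part 1 follows from convexity. If $w=y+\frac15p$ with $p\in M(y)$, then $w=\frac45y+\frac15(y+p)$ and $y=\frac56w+\frac16(y-p)$. So Part 1 gives Part 2. In Part 3, applying Part 2 to a common point gives $M(y')\subseteq\frac32M(y)$. Hence $y'-y\in\frac12M(y)$, and the inclusion follows. \hfill$\Box$

\medskip\noindent
{\bf Lemma 4 (cf. B\'ar\'any and Larman \cite{bl88}).} {\it If $K$ is a $j$-dimensional convex body, $1\le j\le n$, and $\epsilon>0$, then}
$$\vol_j\{y\in K:\ \vol_j(M_K(y))\le\epsilon\vol_j(K)\}\ll\epsilon^{\frac2{j+1}}\vol_j(K).$$

\medskip\noindent
{\bf Proof.} Assume that $K\subset\E^j$ has volume one, and let $K^*$ be the ball of volume one centered at $o$. The function $f(y)=(1_K*1_K)(2y)$ equals $\vol_j(M_K(y))$ on $K$, vanishes outside $K$, and has integral $2^{-j}$. Define $f^*$ from $K^*$ in the same way. The Riesz rearrangement inequality \cite[Theorem 3.7]{lieb} gives $\int(f-t)_+\le\int(f^*-t)_+$ for $t>0$. Since $(t-f)_+=(f-t)_++t-f$, we get
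$$\int_K(t-f)_+\le\int_{K^*}(t-f^*)_+\ll t^{1+\frac2{j+1}}.$$
The last estimate holds because $f^*\gg\delta^{(j+1)/2}$ at distance $\delta$ from the boundary of $K^*$. Now take $t=2\epsilon$. \hfill$\Box$

\vspace{0.8cm}
\noindent{\Large\bf 3. Proof of Theorem 1}

\bigskip\noindent
Let $P+X$ be a $k$-fold translative tiling. By Lemma 1 we may assume that $P=-P$ and $o\in X$. Let $\mathcal C$ be the set of the centers of the facets of $P$, and let $F_u$ be the facet with center $u$.

For a nonempty set $A\subseteq\mathcal C$, let $W(A)$ be the linear subspace parallel to its affine hull, and write $\dim A=\dim W(A)$. We define
$$D(A)=\conv\bigcup_{u\in A}F_u,\qquad B(A)=2\big(D(A)-D(A)\big).$$
Both sets increase with $A$, and they are $n$-dimensional when $|A|\ge2$.

Each translate of $\inte(P)$ contains at most $k$ points of $X$. So the measure $\mu=\sum_{x\in X}\delta_x$ is a tempered distribution. Let $S$ be the support of its Fourier transform $\widehat\mu$, with kernel $e^{-2\pi i\langle\xi,y\rangle}$. The use of $S$, and the identity (1) below, come from \cite{kolo,grs}. The second part of the next lemma is a standard positivity argument, in the manner of Siegel's proof of Minkowski's convex body theorem.

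\medskip\noindent
{\bf Lemma 5.} {\it {\bf 1.} If $\xi\in S$ and $|\langle\xi,y\rangle|<1$ for all $y\in B(A)$, then $\xi$ is orthogonal to $W(A)$.

\noindent{\bf 2.} If $K=-K$ is a convex body whose interior contains no point of $S$ other than $o$, then $\vol(K)\le2^nk/\vol(P)$.}

\medskip\noindent
{\bf Proof.} Let $\sigma_u$ be the surface measure on $F_u$, and let $\nu_u$ be the outer unit normal of $F_u$. Taking the gradient of $1_P*\mu=k$ gives $\sum_u\nu_u\,(\sigma_u*\mu)=0$. The measures $\sigma_u*\mu$ that belong to non-parallel facets are mutually singular. Therefore
$$(\sigma_u-\sigma_{-u})*\mu=0,\qquad u\in\mathcal C.\eqno(1)$$
The facets $F_u$ and $F_{-u}$ are the translates by $u$ and $-u$ of the symmetric set $F_u-u$. So the Fourier transform of (1) shows that every $\xi\in S$ satisfies
$$\sin\big(2\pi\langle\xi,u\rangle\big)\int_{F_u-u}\cos\big(2\pi\langle\xi,y\rangle\big)\,dy=0.$$

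Let $\xi$ be as in Part 1, and let $u\in A$. Since $F_u-u=\frac12(F_u-F_u)\subseteq\frac14B(A)$, the integral is positive. Hence $\langle\xi,2u\rangle$ is an integer. For $u,u'\in A$ we have $2u-2u'\in B(A)$. Thus the integer $\langle\xi,2u-2u'\rangle$ has absolute value less than one, and it vanishes. This proves Part 1.

For Part 2, put $\rho=k/\vol(P)$. The identity $\widehat{1_P}\,\widehat\mu=k\delta_o$ shows that $\widehat\mu=\rho\delta_o$ near $o$, and hence on $\inte(K)$. Let $\psi\ge0$ be a smooth function with compact support in $\frac12\inte(K)$. The nonnegative Schwartz function $g=|\widehat\psi|^2$ has its Fourier transform supported in $\inte(K)$. As $o\in X$,
$$\Big(\int\psi\Big)^2=g(o)\le\int g\,d\mu=\rho\int g=\rho\int\psi^2.$$
Letting $\psi$ increase to $1$ on $\frac12\inte(K)$ gives $\vol(\frac12K)\le\rho$. \hfill$\Box$

\medskip
Next we define substitutes for the determinant of a lattice and for the number of lattice points in a body. Let $\dim A=j$. A {\it frame} of $A$ is an affinely independent sequence $u_0,\ldots,u_j$ in $A$. For a frame, put
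$$W_i=W(\{u_0,\ldots,u_i\}),\qquad B_i=B(\{u_0,\ldots,u_i\}).$$
For $i\ge1$, let $h_i$ be the largest distance from $W_{i-1}$ of a point of $B_i\cap W_i$. We define
$$\Delta(A)=\min h_1h_2\cdots h_j,\qquad V(A)=\vol_j\big(B(A)\cap W(A)\big),\qquad \omega(A)=\frac{V(A)}{\Delta(A)},$$
where the minimum is taken over all frames of $A$. If $j=0$, all three numbers equal $1$.

\medskip\noindent
{\bf Lemma 6.} {\it We have $\dim\mathcal C=n$ and $\omega(\mathcal C)\le4^nn!\,k$.}

\medskip\noindent
{\bf Proof.} By the divergence theorem, $\vol(P)\,\xi=\sum_u\vol_{n-1}(F_u)\langle\xi,u\rangle\nu_u$ for every $\xi$. So no nonzero vector is orthogonal to $\mathcal C$. Since $\mathcal C=-\mathcal C$, it follows that $\dim\mathcal C=n$.

Take a frame of $\mathcal C$ which attains $\Delta(\mathcal C)$. Let $b_i$ be a unit vector in $W_i$ orthogonal to $W_{i-1}$. The linear function $\langle b_i,\cdot\rangle/h_i$ has absolute value at most one on $B_i\cap W_i$. By the Hahn--Banach theorem there is a vector $\xi_i$ with
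$$\xi_i\perp W_{i-1},\qquad\langle\xi_i,b_i\rangle=1/h_i,\qquad|\langle\xi_i,y\rangle|\le1\ \text{ for } y\in B_i.$$
The matrix $(\langle\xi_i,b_l\rangle)$ is triangular. So the cross-polytope $K=\conv\{\pm\xi_1,\ldots,\pm\xi_n\}$ has volume $2^n/(n!\,\Delta(\mathcal C))$.

Suppose that $\xi=\sum t_l\xi_l$ is a nonzero point of $S$ with $\sum|t_l|<1$. Let $i$ be the least index with $t_i\ne0$. Since $B_i\subseteq B_l$ for $l\ge i$, we have $|\langle\xi,y\rangle|<1$ on $B_i$. Part 1 of Lemma 5 gives $\xi\perp W_i$. However, $\langle\xi,b_i\rangle=t_i/h_i\ne0$, which is a contradiction.

Thus Part 2 of Lemma 5 applies to $K$, and it gives $\Delta(\mathcal C)\ge\vol(P)/(n!\,k)$. Finally, $B(\mathcal C)=4P$, so $V(\mathcal C)=4^n\vol(P)$. \hfill$\Box$

\medskip
The tiling is not needed any more. It remains to bound $|A|$ in terms of $\omega(A)$.

\medskip\noindent
{\bf Lemma 7.} {\it Let $\emptyset\ne A'\subseteq A^+\subseteq A\subseteq\mathcal C$ and $\dim A^+=\dim A=j$. Then
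$$\omega(A')\le j!\,\frac{V(A^+)}{V(A)}\,\omega(A).$$
In particular, $\omega(A)\ge1/j!$.}

\medskip\noindent
{\bf Proof.} Let $i=\dim A'$. Take a frame of $A'$ which attains $\Delta(A')$, and extend it by points of $A^+$ to a frame of $A$. For $i\le l\le j$, write $V_l=\vol_l(B(A^+)\cap W_l)$.

For $l>i$ we have $B_l\subseteq B(A^+)$. So $B(A^+)\cap W_l$ contains a pyramid of height $h_l$ over $B(A^+)\cap W_{l-1}$, and therefore $h_l\le lV_l/V_{l-1}$. Since $V_j=V(A^+)$ and $V_i\ge V(A')$, we get
$$\Delta(A)\le\Delta(A')\,h_{i+1}\cdots h_j\le j!\,\Delta(A')\frac{V(A^+)}{V(A')}=j!\,\frac{V(A^+)}{\omega(A')}.$$
This is the required inequality. For the last assertion, take $A^+=A$ and let $A'$ be a single point. \hfill$\Box$

\medskip
The next lemma covers $A$ by subsets of smaller dimension. Each of them is chosen at a scale where a slightly larger subset has full dimension.

\medskip\noindent
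{\bf Lemma 8.} {\it Let $A\subseteq\mathcal C$ and $\dim A=j\ge2$. There are finitely many nonempty sets $A_s\subseteq A_s^+\subseteq A$ and numbers $0<\epsilon_s\le1$ with the following properties.

\noindent{\bf 1.} The sets $A_s$ cover $A$, and $\dim A_s<\dim A_s^+=j$.

\noindent{\bf 2.} $V(A_s^+)\ll\epsilon_sV(A)$.

\noindent{\bf 3.} For every $\epsilon>0$, the number of indices $s$ with $\epsilon/2<\epsilon_s\le\epsilon$ is $\ll\epsilon^{-\theta_j}$.}

\medskip\noindent
{\bf Proof.} Write $D=D(A)$ and $M=M_D$. For $u\in A$, the set $F_u$ is a facet of $D$, and its symmetry gives
$$F_u-u\subseteq M(u).\eqno(2)$$
For $y\in D$ and $t>0$, put
$$A(y,t)=\{u\in A:\ F_u\subseteq y+tM(y)\}.$$

Let $z$ be the centroid of $\conv A$. It is an interior point of $D$, since a supporting hyperplane through $z$ would contain $A$, and hence all $F_u$ with $u\in A$. By the classical property of the centroid of a $j$-dimensional convex body, $z-\frac1j(u-z)\in\conv A$ for every $u\in A$. Hence $u-z\in jM(z)$, and $M(u)\subseteq(j+1)M(z)$ by Part 1 of Lemma 3. With (2), this gives
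$$A(z,2j+1)=A.\eqno(3)$$

For $u\in A$ and $r\ge0$, let $z_r(u)=u+2^{-r}(z-u)$. If $r\ge1$, the point $y=z_r(u)$ is the midpoint of $u$ and $y'=z_{r-1}(u)$. So $u-y$ and $y'-y$ lie in $M(y)$, while $M(u)$ and $M(y')$ are contained in $2M(y)$. Consequently,
$$F_u\subseteq y+3M(y)\eqno(4)$$
and, for all $t>0$,
$$A(y',t)\subseteq A(y,2t+1).\eqno(5)$$

As $r\to\infty$, the set $y+5M(y)$ lies in an arbitrarily thin slab around the hyperplane of $F_u$. No other point of $A$ is on this hyperplane. Thus $A(z_r(u),5)=\{u\}$ for large $r$. Let $r$ be the least positive integer with $\dim A(z_r(u),5)<j$, and put $y(u)=z_r(u)$. Then
$$\dim A(y(u),4j+3)=j.\eqno(6)$$
For $r=1$ this follows from (3) and (5). For $r\ge2$ it follows from the minimality of $r$ and (5), because $11\le4j+3$.

Among the points $y(u)$, choose a maximal family $y_1,y_2,\ldots$ for which the sets $y_s+\frac15M(y_s)$ are pairwise disjoint. Define
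$$A_s=A(y_s,5),\qquad A_s^+=A(y_s,4j+3).$$
For each $u\in A$, the set $y(u)+\frac15M(y(u))$ meets some $y_s+\frac15M(y_s)$. Then $u\in A_s$ by (4) and Part 3 of Lemma 3. Together with (6), this proves Property 1.

Let $K$ be the intersection of $D$ with the affine hull of $A$. It is a $j$-dimensional convex body which contains all $y_s$, and $M_K(y)=M(y)\cap W(A)$ for $y\in K$. Define
$$\epsilon_s=\vol_j(M_K(y_s))/\vol_j(K).$$
We have $B(A_s^+)\subseteq4(4j+3)M(y_s)$ and $W(A_s^+)=W(A)$. Hence $V(A_s^+)\ll\epsilon_s\vol_j(K)$. Since $K-K\subseteq B(A)\cap W(A)$, we also have $\vol_j(K)\le V(A)$. This proves Property 2.

Finally, consider the indices with $\epsilon/2<\epsilon_s\le\epsilon$. The corresponding sets $y_s+\frac15M_K(y_s)$ are disjoint subsets of $K$, each of volume $\gg\epsilon\vol_j(K)$. By Part 2 of Lemma 3, each of their points $w$ satisfies $\vol_j(M_K(w))\le(6/5)^j\epsilon\vol_j(K)$. By Lemma 4, their number is $\ll\epsilon^{2/(j+1)-1}=\epsilon^{-\theta_j}$. \hfill$\Box$

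\medskip\noindent
{\bf Lemma 9.} {\it If $A\subseteq\mathcal C$ and $\dim A=j\ge1$, then $|A|\ll\omega(A)^{\theta_j}$.}

\medskip\noindent
{\bf Proof.} We use induction on $j$. The points of $\mathcal C$ lie in the relative interiors of distinct facets, so no three of them are collinear. This settles the case $j=1$.

Let $j\ge2$, and take the sets given by Lemma 8. By Lemma 7 and Property 2,
$$1\ll\omega(A_s)\ll\epsilon_s\,\omega(A).\eqno(7)$$
The exponents $\theta_i$ increase with $i$. So the induction hypothesis and (7) give
$$|A_s|\ll\big(\epsilon_s\,\omega(A)\big)^{\theta_{j-1}},$$
which also holds when $A_s$ is a single point.

Group the indices $s$ by the integer $q\ge0$ with $2^{-q-1}<\epsilon_s\le2^{-q}$. By (7), a group is empty unless $2^q\le C\omega(A)$, where $C$ depends only on $n$. By Property 3, the $q$th group has $\ll2^{q\theta_j}$ members. Since $\theta_j>\theta_{j-1}$, we obtain
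$$|A|\le\sum_s|A_s|\ll\omega(A)^{\theta_{j-1}}\sum_{2^q\le C\omega(A)}2^{q(\theta_j-\theta_{j-1})}\ll\omega(A)^{\theta_j}.$$
This completes the induction. \hfill$\Box$

\medskip
For the lower bound we count the hyperplanes spanned by short integer vectors. The estimate is due to B\'ar\'any, Harcos, Pach and Tardos \cite{bhpt}; a proof is included.

\medskip\noindent
{\bf Lemma 10.} {\it For a positive integer $r$, let $Y=\mathbb Z^n\cap[-r,r]^n$ and $Z^{(r)}=\sum_{y\in Y}[o,y]$. Then $\vol(Z^{(r)})\ll r^{n(n+1)}$, and $Z^{(r)}$ has $\gg r^{n(n-1)}$ facets.}

\medskip\noindent
{\bf Proof.} The zonotope lies in a cube of side $2r|Y|$, which gives the volume bound. Every linear hyperplane spanned by vectors of $Y$ is parallel to a facet, so it suffices to count these hyperplanes. A proper subspace contains at most a third of $Y$. Hence there are $\gg r^{n(n-1)}$ linearly independent $(n-1)$-tuples in $Y$.

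Let $H$ be a hyperplane spanned by such a tuple, and let $p$ be its primitive integer normal. The lattice $H\cap\mathbb Z^n$ has determinant $\|p\|$. Triangulating $\conv(H\cap Y)$ with all the points of $H\cap Y$ as vertices shows that $|H\cap Y|\ll r^{n-1}/\|p\|$. So, for $\delta>0$, the number of tuples that span a hyperplane with $\|p\|\le\delta r^{n-1}$ is
$$\ll\sum_{0<\|p\|\le\delta r^{n-1}}\big(r^{n-1}/\|p\|\big)^{n-1}\ll\delta\,r^{n(n-1)}.$$
Fix $\delta=\delta(n)$ so small that these are at most half of the independent tuples. Each of the remaining hyperplanes contains $\ll1$ points of $Y$. Therefore there are $\gg r^{n(n-1)}$ of them. \hfill$\Box$

\medskip\noindent
{\bf Proof of Theorem 1.} By Lemmas 6 and 9, the number of facets of $P$ is
$$|\mathcal C|\ll\omega(\mathcal C)^{\theta_n}\ll k^{\theta_n}.$$
For the second assertion, a cube suffices when $k<\vol(Z^{(1)})$. Otherwise, let $r$ be the largest integer with $\vol(Z^{(r)})\le k$. Lemma 1 gives $\tau^*(Z^{(r)})\le k$. By Lemma 10 we have $k<\vol(Z^{(r+1)})\ll r^{n(n+1)}$, and $Z^{(r)}$ has $\gg r^{n(n-1)}\gg k^{\theta_n}$ facets. \hfill$\Box$

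\vspace{0.8cm}
\noindent{\Large\bf 4. Proof of Theorem 2}

\bigskip\noindent
The argument carries the adjacent wheels of Yang and Zong \cite{yz2,yz3} to higher dimensions. Formula (10) and the outline of the case analysis are theirs. Lemma 11 extends an observation made for $\E^3$ in \cite{han1}.

Let $Z=\sum[o,z]$ be a zonotope, where $z$ runs through its generators. Let $Z+X$ be a $k$-fold translative tiling, whose members we call tiles. Suppose that the belt of an $(n-2)$-dimensional face $G$ has $2m\ge8$ facets.

Let $U$ be the linear subspace parallel to $G$, and let $p$ be the orthogonal projection onto $U^\perp$. Then $Q=p(Z)$ is a $2m$-gon. Enumerate its vertices $q_i$ counterclockwise, with indices modulo $2m$, and put $d_i=q_{i+1}-q_i$. The proper faces of $Z$ whose affine hulls contain a translate of $U$ are the faces $G_i$ over the vertices $q_i$ and the facets $F_i$ over the edges $[q_i,q_{i+1}]$.

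Consider the vectors $\pm z$ whose projections are positive multiples of $d_i$. Let $e_i$ be their sum, and let $Z_i$ be the sum of the segments joining them to $o$. Then $p(e_i)=d_i$, $Z_{i+m}=-Z_i=Z_i-e_i$, and
$$G_{i+1}=G_i+e_i,\qquad F_i=G_i+Z_i,\qquad Z=G_i+Z_i+Z_{i+1}+\cdots+Z_{i+m-1}.\eqno(8)$$
The polygon $Q$ is the sum of $[o,d_i]$ and a two-dimensional polygon. This gives the following {\it chord property}: every chord of $Q$ which is parallel to $d_i$ and meets the interior of $Q$ is longer than $d_i$.

We work only with points in general position. Let $\mathbb K$ be the countable field generated by the coordinates of the generators and of the points of $X$. A proper face of $Z$ other than the $G_i$ and $F_i$ meets each coset of $U$ in a set of $(n-2)$-dimensional measure zero. So we can choose $v_0\in G_1+X$ such that no point of $\Omega=v_0+\mathbb K^n$ lies on such a face of any tile.

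Let $v\in\Omega$, and let $Z+x$ be a tile containing $v$. Near $v$ it coincides with the cylinder $p^{-1}(Q)+x$. If $v$ is not an interior point of the tile, there are two possibilities.

\smallskip\noindent
{\bf 1.} The point $v$ lies in $G_i+x$. We say that the tile has a {\it corner of type $i$} at $v$. It projects to the angle from $d_i$ to $d_{i+m-1}$.

\smallskip\noindent
{\bf 2.} The point $v$ lies in the relative interior of $F_i+x$. We say that the tile has a {\it side of type $i$} at $v$. It projects to the straight angle from $d_i$ to $d_{i+m}$.

\smallskip
Let $\alpha_i(v)$ and $\beta_i(v)$ be the numbers of corners and sides of type $i$ at $v$, and put $\ell(v)=\sum_i\beta_i(v)$. Let $\varphi(v)$ be the number of tiles with $v$ in their interior. The angles at $v$ cover almost every direction exactly $\phi(v)=k-\varphi(v)$ times. Therefore as many angles begin at $d_i$ as end there:
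$$\alpha_i+\beta_i=\alpha_{i+m+1}+\beta_{i+m}.\eqno(9)$$
Adding the equations for $i$ and $i+m$ shows that $\kappa=\alpha_i+\alpha_{i+m}$ does not depend on $i$. Since $m$ consecutive angles of $Q$ sum to $(m-1)\pi$,
$$2\phi=\kappa(m-1)+\ell.\eqno(10)$$

Call $v$ a {\it node} if $\kappa(v)>0$. For example, $v_0$ is a node. The number of angles that contain $d_i$ in their interior is $\gamma_i=\phi-\alpha_i-\beta_i$. By (9) and (10), every node satisfies
$$\gamma_i\ge\kappa(m-3)/2>0.\eqno(11)$$

\medskip\noindent
{\bf Lemma 11.} {\it Let $v\in\Omega$, and let $w=v+y$ be a node, where $y\in Z_i$ and $p(y)\ne o$. If the angle of a tile at $w$ contains $-d_i$ in its interior, then $v$ is an interior point of that tile.}

\medskip\noindent
{\bf Proof.} Let the tile $Z+x$ have a corner or a side of type $l$ at $w$. Then $w-x\in G_l+Z_l$. By the assumption on the angle, $Z_{i+m}$ is one of $Z_{l+1},\ldots,Z_{l+m-1}$. Since $-y\in Z_{i+m}$, formula (8) gives $v\in Z+x$.

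The ray from $p(w-x)$ in the direction $-d_i$ enters the interior of $Q$, and $p(y)$ is not longer than $d_i$. By the chord property, $p(v-x)$ is an interior point of $Q$. As $v\in\Omega$, it follows that $v$ is an interior point of $Z+x$. \hfill$\Box$

\medskip\noindent
{\bf Lemma 12.} {\it Every node $v$ satisfies $\varphi(v)\ge1$. If $\ell(v)>0$, then $\varphi(v)\ge2$.}

\medskip\noindent
{\bf Proof.} If a tile has a corner of type $i$ at $v$, then it has a corner of type $i+1$ at $v+e_i$. So $v+e_i$ is a node, and Lemma 11 and (11) give
$$\varphi(v)\ge\gamma_{i+m}(v+e_i)\ge1.\eqno(12)$$

Now let $Z+x$ have a side of type $i$ at $v$. By (8), there is a point $y$ in the relative interior of $Z_i$ such that $v-y$ lies in the relative interior of $G_i+x$. These points $y$ form a relatively open subset of an affine subspace defined over $\mathbb K$. So we may take $y\in\mathbb K^n$. Then
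$$v^+=v+(e_i-y),\qquad v^-=v-y\eqno(13)$$
are nodes. Here $e_i-y\in Z_i$, $-y\in Z_{i+m}$, and $p(y)=td_i$ with $0<t<1$.

By Lemma 11 and (11), each of $v^+$ and $v^-$ lies on the boundary of a tile that has $v$ in its interior. These two tiles are different by the chord property, since $p(v^+-v^-)=d_i$. \hfill$\Box$

\medskip\noindent
{\bf Proof of Theorem 2.} By Lemma 2, it suffices to show that $k\le4$ is impossible when $m\ge4$. Suppose that $k\le4$. By (10) and Lemma 12, every node has $\phi=2$ or $\phi=3$, and $\ell=0$ in the latter case. Thus the possibilities at a node are
$$\phi=2,\quad(m,\kappa,\ell)=(4,1,1)\text{ or }(5,1,0);\qquad\phi=3,\quad(m,\kappa,\ell)=(4,2,0)\text{ or }(7,1,0).$$
We deal with three cases.

\medskip\noindent
{\bf Case 1.} {\it $\phi=3$ at every node.} If $m=7$, then $\alpha_i\le\kappa=1$. If $m=4$, then (9) gives $\alpha_i=\alpha_{i+5}$ for all $i$, so every $\alpha_i$ equals $1$. In both situations $\gamma_i\ge2$ at every node. Then (12) gives $\varphi\ge2$, and so $k\ge5$, a contradiction.

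\medskip\noindent
{\bf Case 2.} {\it $m=5$.} At every node, (9) reads $\alpha_i=\alpha_{i+6}$. So the corners at a node have either the five odd types or the five even types. After shifting the indices, let $v$ be a node with the odd types. For odd $i$, the node $v+e_i$ has the even types. Its corner of type $i+3$ contains $-d_i=d_{i+5}$ in its interior. By Lemma 11, the corresponding tile $Z+x_i$ has $v$ in its interior, and
$$p(v-x_i)=q_{i+3}-d_i.$$
Since $\varphi(v)\le2$, two neighbors in the odd cycle $x_1,x_5,x_9,x_3,x_7$ coincide, say $x_i=x_{i+4}$. Then
$$d_{i+3}+d_{i+4}+d_{i+5}+d_{i+6}=q_{i+7}-q_{i+3}=d_{i+4}-d_i=d_{i+4}+d_{i+5}.$$
Hence $d_{i+3}=-d_{i+6}$. This is impossible, as these two edges of the decagon are not parallel.

\medskip\noindent
{\bf Case 3.} {\it $m=4$, and $\phi(v)=2$ at some node $v$.} Here every node with $\ell>0$ has $\kappa=\ell=1$. Solving (9), we find that a node with a side of type $1$ has corners of types $3,5,6,8$. Similarly, a node with a side of type $5$ has corners of types $1,2,4,7$.

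After shifting the indices, assume that $v$ has a side of type $1$. Take $v^+$ and $v^-$ from (13), and put $w^\pm=v\pm e_1$. The tile with a corner of type $6$ at $v$ has a corner at $w^+$ and a side of type $5$ at $v^+$. The tile with a corner of type $5$ at $v$ has a corner at $w^-$ and a side of type $5$ at $v^-$. So the nodes $v^\pm$ have corners of types $1,2,4,7$.

The tile with a corner of type $1$ at $v^+$ has a side of type $1$ at $w^+=v^++y$. The tile with a corner of type $2$ at $v^-$ has a side of type $1$ at $w^-=v^--(e_1-y)$. So the nodes $w^\pm$ have corners of types $3,5,6,8$.

Let $T_1,T_2,T_3,T_4$ be the tiles with a corner of type $4$ at $v^+$, type $7$ at $v^-$, type $3$ at $w^+$ and type $8$ at $w^-$, respectively. By Lemma 11, all of them have $v$ in their interior. A ray from an interior point meets the boundary of a convex polygon only once, so $T_1\ne T_3$ and $T_2\ne T_4$. The chord property gives $T_1\ne T_2$.

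Since $\varphi(v)\le2$, we must have $T_2=T_3$ and $T_1=T_4$. Then both $q_3-q_7$ and $q_4-q_8$ are parallel to $d_1$. Their difference is $\pm2d_3$, which is not parallel to $d_1$. This is a contradiction.

\medskip
Hence every belt of $Z$ has four or six facets, and $Z$ is a parallelohedron by Lemma 2. \hfill$\Box$

\end{document}
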